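\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Classification of eigenfunction constraints of the\\ D$\Delta$KP and D$\Delta$mKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify local eigenfunction constraints of the differential-difference Kadomtsev-Petviashvili (D$\Delta$KP) hierarchy and of its modified version (D$\Delta$mKP), allowing arbitrary nonlinearity and any finite number of lattice sites. With one eigenfunction there are exactly six families of constraints for the D$\Delta$KP system and four for the D$\Delta$mKP system. With any number of eigenfunctions and adjoint eigenfunctions, there are exactly three families of D$\Delta$KP constraints that are holomorphic at zero. Two of them are of Burgers type, and the third joins the semi-discrete AKNS constraint to an Ablowitz-Ladik constraint. In all these classes, compatibility with the second flow implies compatibility with the whole hierarchy.

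\begin{description}
\item[Keywords:] D$\Delta$KP hierarchy, eigenfunction constraint, classification, semi-discrete Burgers hierarchy, Volterra lattice, Ablowitz-Ladik lattice
\end{description}
\end{abstract}

\section{Introduction}

The differential-difference Kadomtsev-Petviashvili (D$\Delta$KP) equation \cite{DJM},
\begin{equation}\label{dkp}
u_t=(1+2\Delta^{-1})u_{xx}-2u_x+2uu_x,
\end{equation}
is the first nonlinear member of a hierarchy that arises from linear equations $\phi_{t_m}=A_m\phi$, where $t_1=x$, $t_2=t$ and $A_1=\Delta+u$. An eigenfunction constraint expresses $u$ through solutions $\phi$ of these equations and solutions $\phi^*$ of their adjoints. If the constraint is consistent, the linear equations turn into a $(1+1)$-dimensional nonlinear hierarchy.

For the continuous KP hierarchy, the squared eigenfunction constraint leads to the Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy \cite{CL91,KSS}, and a linear constraint leads to the Burgers hierarchy \cite{CL92}. On the lattice, $u=\phi\phi^*$ gives a semi-discrete AKNS (sdAKNS) hierarchy \cite{CDZ}, which has a one-field reduction to the Volterra hierarchy \cite{CZZ}. Squared eigenfunction constraints of the modified (D$\Delta$mKP) system were studied in \cite{CZZ,LZZ}. Recently Liu and Zhang \cite{LZ} used master symmetries to reprove the sdAKNS result and to establish two linear constraints: $u=\Delta\phi$ for the D$\Delta$KP system and $v=\psi$ for the D$\Delta$mKP system. Both give the semi-discrete Burgers (sdBurgers) hierarchy.

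Several neighbouring constructions are known. Volterra-type lattices arise as reductions of chains of KP hierarchies \cite{Sv}. The Ablowitz-Ladik lattice and its vector versions produce solutions of the two-dimensional Toda lattice and constraints of the KP equation \cite{Ve,Ad00}. Factorized Lax operators are the basis of rational reductions \cite{Kr,BCRR}, and fully discrete symmetry constraints are treated in \cite{WH}.

These works choose a constraint and show that it is consistent. In this paper we solve the converse problem and find all consistent constraints in three classes:
\begin{itemize}
\item D$\Delta$KP constraints in which $u$ is a meromorphic function of finitely many shifts of one eigenfunction (Theorem \ref{T1});
\item D$\Delta$KP constraints with any number of eigenfunctions, adjoint eigenfunctions and shifts, holomorphic at $\phi=\phi^*=0$ (Theorem \ref{T2});
\item D$\Delta$mKP constraints in which $v$ is a meromorphic function of finitely many shifts of one eigenfunction (Theorem \ref{T3}).
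\end{itemize}
Each of the three constraints of \cite{LZ} is a member of one of our lists. Many lattices in the lists are classical, and we do not claim them as new. Our contribution is that the lists are complete and that every entry reduces the whole hierarchy. To prove completeness we adapt the highest-shift analysis of the symmetry approach \cite{Ya,Ad14} and the symbolic method \cite{SW,MNW}.

Section \ref{S2} fixes the notation and defines admissible constraints. Sections \ref{S3} and \ref{S4} treat the D$\Delta$KP system with one and with several eigenfunctions. Section \ref{S5} treats the D$\Delta$mKP system, and Section \ref{S6} contains conclusions.

\section{The two hierarchies and their constraints}\label{S2}

\subsection{Preliminary}

Let $E$ be the shift in $n$, and put $\Delta=E-1$, $\nabla=1-E^{-1}$. An integer subscript on a function denotes a shift: $f_j=E^jf$.

For one scalar field $\phi$, fix a disc in $\mathbb C$. Let $\mathcal F$ be the field of functions of finitely many $\phi_j$ that are meromorphic when each argument ranges over this disc. It contains all rational functions, and the disc may be shrunk at will. For a row $\phi$ of $N$ fields and a column $\phi^*$ of $N^*$ fields, let $\mathcal A$ be the ring of functions of finitely many $\phi_j,\phi^*_j$ that are holomorphic at the origin. There is no explicit dependence on $n$ or on the times.

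All derivations below commute with $E$. We write $\partial_j$ for the partial derivative in the field at site $j$. The linearization of $f$ is $f'=\sum_j(\partial_jf)E^j$, and $f'[g]$ is its value on $g$. For a function of one variable the prime is the ordinary derivative.

If $\Delta f=0$, then $f$ is constant. If $g=\Delta f$ involves only the sites $i,\dots,j$, then $f$ involves only $i,\dots,j-1$. Hence
\begin{equation}\label{test}
g\in\operatorname{Im}\Delta\quad\Longrightarrow\quad \partial_i\partial_jg=0\ \ \text{if } i<j,\qquad g=0\ \ \text{if } i=j.
\end{equation}
The sign $\equiv$ means equality modulo $\operatorname{Im}\Delta$.

Pseudo-difference operators are series in descending powers of $E$. The degree is the highest power, $T_+$ is the part of $T$ with nonnegative powers, and $T_-=T-T_+$. Adjoints are defined by $E^*=E^{-1}$.

\subsection{The D$\Delta$KP and D$\Delta$mKP hierarchies}

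Put $b=u-1$. The D$\Delta$KP hierarchy \cite{FHTZ} is
\begin{equation}\label{lax}
L_{t_m}=[A_m,L],\qquad L=E+b+cE^{-1}+\cdots,\qquad A_m=(L^m)_+.
\end{equation}
Eigenfunctions and adjoint eigenfunctions satisfy $\phi_{t_m}=A_m\phi$ and $\phi^*_{t_m}=-A_m^*\phi^*$. We have
\[
A_1=E+b,\qquad A_2=E^2+(b+b_1)E+b^2+c+c_1,\qquad \Delta c=b_x,
\]
so that $A_2\phi=\phi_{xx}+2c\phi$, and \eqref{dkp} reads
\begin{equation}\label{bt}
b_t=b_{xx}+2bb_x+2c_x.
\end{equation}

The D$\Delta$mKP hierarchy \cite{CZZ} is
\begin{equation}\label{mlax}
M_{t_m}=[\hat A_m,M],\qquad M=v\Delta+w+\cdots,\qquad \hat A_m=(M^m)_+-(M^m)_+(1),
\end{equation}
where the dots have negative degree. Its eigenfunctions satisfy $\psi_{t_m}=\hat A_m\psi$. Here $\hat A_1=v\Delta$, $\Delta w=(\ln v)_x$ and $\hat A_2\psi=\psi_{xx}+2w\psi_x$.

\subsection{Admissible constraints}

A \emph{constraint} of the D$\Delta$KP system is a choice of $u$ in $\mathcal F$ or in $\mathcal A$. It defines a derivation $D$ by $D\phi=A_1\phi$ and, if $\phi^*$ is present, $D\phi^*=-A_1^*\phi^*$.

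The constraint is \emph{admissible} if there is a $c$ in the same ring with $\Delta c=Db$, such that the derivation $D_2\phi=A_2\phi$, $D_2\phi^*=-A_2^*\phi^*$ commutes with $D$. Since
\[
[D,D_2]\phi=(D^2b+2bDb+2Dc-D_2b)\phi,
\]
commutativity is equivalent to \eqref{bt}. Thus admissibility says that the first two flows close into local lattice equations whose common solutions solve the D$\Delta$KP equation.

The constraint \emph{reduces the hierarchy} if there is an operator $L=E+b+\cdots$, with coefficients in the same ring, such that the derivations $D_m\phi=A_m\phi$, $D_m\phi^*=-A_m^*\phi^*$ satisfy $D_mL=[A_m,L]$ for all $m\ge1$.

For the D$\Delta$mKP system a constraint is a nonzero $v\in\mathcal F$, the field now being $\psi$. The two notions are defined in the same way, with $w,M,\hat A_m$ in place of $c,L,A_m$.

\begin{proposition}\label{P}
If a constraint reduces the hierarchy, then all the $D_m$ commute, and the constraint is admissible.
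\end{proposition}

\begin{proof}
The Lax equations imply the standard zero curvature equations $D_kA_m-D_mA_k+[A_m,A_k]=0$, and likewise for $\hat A_m$. These say that $[D_k,D_m]$ annihilates the eigenfunctions and adjoint eigenfunctions. The first Lax equation contains $\Delta c=Db$, respectively $\Delta w=D\ln v$.
\end{proof}

\section{Constraints of the D$\Delta$KP system with one eigenfunction}\label{S3}

\subsection{Main result}

\begin{theorem}\label{T1}
A constraint $u\in\mathcal F$ is admissible if and only if it reduces the D$\Delta$KP hierarchy. This happens exactly in the following cases, where $\varepsilon,\kappa\in\mathbb C$:
\begin{align*}
&\mathrm{(K1)}\ \ u=\varepsilon, &&\mathrm{(K2)}\ \ u=\varepsilon-\frac{\phi_1}{\phi},\\
&\mathrm{(K3)}\ \ u=\kappa\Delta\phi, &&\mathrm{(K4)}\ \ u=\varepsilon-\Delta\frac{\phi}{\phi_{-1}},\\
&\mathrm{(K5)}\ \ u=-\Delta\frac{\phi-\kappa}{\phi_{-1}}, &&\mathrm{(K6)}\ \ u=\varepsilon+\frac{\phi+\kappa\phi_1}{\phi_{-1}}.
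\end{align*}
\end{theorem}

Under (K1) and (K2) the flows are linear in $\phi$, and under (K4) the $x$-flow is linear in $1/\phi$. Case (K3) is the constraint of \cite[Theorem 5.1]{LZ}, and $z=1+\kappa\phi$ solves $z_x=z\Delta z$. Under (K5), $z=1-\kappa/\phi$ solves $z_x=z\nabla z$. Under (K6), $a=\phi_1/\phi$ solves the modified Volterra lattice
\[
a_x=a(1+\kappa a)(a_1-a_{-1}).
\]
Its case $\kappa=0$ is the Volterra reduction of \cite{CZZ}.

\subsection{Proof of Theorem \ref{T1}}

By Proposition \ref{P} it suffices to show that admissible constraints are in the list (Lemmas \ref{L31}--\ref{L33}) and that listed constraints reduce the hierarchy (Lemma \ref{L34}).

In this section partial derivatives and linearizations refer to $y=\ln\phi$. Put $a=e^{y_1-y}$ and $G=Dy=a+b$. Then $D\ln a=\Delta G$ and $D_2y=DG+G^2+2c$. Admissibility becomes
\begin{align}
\Delta c&=DG-a\Delta G,\label{c1}\\
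G'[c]-Dc&=\Theta:=\tfrac12\sum_{i,j}(\partial_i\partial_jG)G_iG_j+\sum_j(\partial_jG)\bigl(GG_j-\tfrac12G_j^2\bigr).\label{c2}
\end{align}

These conditions have a reflection symmetry. Let $\iota$ be the substitution $y_j\mapsto-y_{-j}$, so that $\iota a=a_{-1}$. The derivations $\tilde D=-\iota D\iota$ and $\tilde D_2=-\iota D_2\iota$ commute. They have the form above with $\tilde G=\iota G$ and $\tilde c=\iota c-\tilde D\tilde G$. Applying $-E\iota$ to \eqref{c1} gives $\Delta\iota c=\tilde D\tilde G_1-a\Delta\tilde G$, so $\tilde c$ satisfies \eqref{c1} for $\tilde G$. Thus $\iota G$ is admissible whenever $G$ is.

\begin{lemma}\label{L31}
An admissible $G$ depends only on $y_{-1},y,y_1$.
\end{lemma}

\begin{proof}
Suppose that the highest site in $G$ is $q\ge2$. Write $\Phi=G'=\sum_j\Phi^{(j)}E^j$ and $C=c'$. Linearizing \eqref{c1} and \eqref{c2} gives the operator identities
\[
\Delta C=\Phi^2+(D\Phi)-a\Delta\Phi-(\Delta G)a\Delta,\qquad
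[\Phi,C]=\Theta'+(DC)-\Phi'[c],
\]
where derivations act on coefficients. By the first identity, $C=\Delta^{-1}\Phi^2-\Gamma\Phi$ up to degree $q-1$, where $\Gamma=\Delta^{-1}a\Delta=a_{-1}+\cdots$. So $\deg C\le 2q-1$, and the second identity gives
\begin{equation}\label{top}
[\Phi,\Delta^{-1}]\Phi^2-[\Phi,\Gamma]\Phi=(\partial_{2q}\Theta)E^{2q}+\text{lower terms}.
\end{equation}
Since $[\Phi,\Gamma]\Phi$ has degree at most $2q$, the operator
\[
[\Phi,\Delta^{-1}]=\Delta^{-1}\Bigl(\sum_j(\Delta\Phi^{(j)})E^{j+1}\Bigr)\Delta^{-1}
\]
has degree at most $0$. Hence $\Phi^{(j)}$ is constant for $j\ge2$. In particular $k=\Phi^{(q)}$ is a nonzero constant, and $\partial_{2q}\Theta=k^2(G-G_q)$. The coefficient of $E^{2q}$ in \eqref{top} now gives
\[
\Phi^{(1)}-\Phi^{(1)}_{-1}-a_{q-1}+a_{-1}=G-G_q.
\]
Applying $\partial_{2q}$ yields $0=-k$, a contradiction. Sites below $-1$ are excluded by reflection.
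\end{proof}

Write $(W,X,Y,Z)=(\phi_{-2},\phi_{-1},\phi,\phi_1)$, and put
\[
P=D\phi=YG,\qquad g=\frac{\partial P}{\partial Z},\qquad h=\frac1{Y^2}\frac{\partial P}{\partial(1/X)}.
\]
The reflection interchanges the roles of $g$ and $h$.

\begin{lemma}\label{L32}
The function $P$ is affine in $Z$ and affine in $1/X$. If $g\ne0$, then $g=1+Y\chi(X)$ with $\chi(X)=\alpha/X+\eta$ for constants $\alpha,\eta$, and
\begin{equation}\label{rest}
\chi(X)(P-gZ)-\frac{\alpha Y}{X^2}P_{-1}+Yg\,\chi(W)=0.
\end{equation}
If $h\ne0$, then $h=1+(\tilde\alpha Z+\delta)/Y$ for constants $\tilde\alpha,\delta$.
\end{lemma}

\begin{proof}
Let $f=\partial_1G=ag\neq0$. Applying $\partial_2$ to \eqref{c1} gives $(\partial_1c)_1=(f-a)f_1$. Applying $\partial_2$ to \eqref{c2} then gives
\[
ff_1\bigl((f-a)-(f-a)_{-1}\bigr)=f_1(Df-f\Delta G),
\]
that is,
\begin{equation}\label{Dg}
Dg=g\bigl(a(g-1)-a_{-1}(g_{-1}-1)\bigr).
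\end{equation}
The right side does not involve $y_2$, so $\partial_1g=0$. Thus $P$ is affine in $Z$, as it also is when $g=0$. By reflection it is affine in $1/X$.

The coefficient of $Z$ in \eqref{Dg} gives $g_Y=(g-1)/Y$. So $g=1+Y\chi(X)$, with $\chi$ affine in $1/X$. The remaining terms of \eqref{Dg} form \eqref{rest}. The formula for $h$ follows by reflection.
\end{proof}

\begin{lemma}\label{L33}
Every admissible constraint is one of \textup{(K1)--(K6)}.
\end{lemma}

\begin{proof}
Suppose $g\ne0$ and $h\ne0$. The coefficient of $Z/X$ in $P$ shows that $\tilde\alpha=\alpha$, so
\[
P=\frac{Y^2+\alpha YZ+\delta Y}{X}+(1+\eta Y)Z+\xi(Y)
\]
for some function $\xi$. The coefficient of $1/W$ in \eqref{rest} is $\alpha Y(\eta Y-\delta/X)$. If $\alpha\ne0$, then $\eta=\delta=0$, and \eqref{rest} becomes $\xi(Y)/Y=\xi(X)/X$. This is (K6). If $\alpha=0$, the coefficient of $1/X$ in \eqref{rest} gives $\eta=0$, and reflection gives $\delta=0$.

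Suppose $g\ne0$ and $h=0$. Then $\alpha=0$ and $P=(1+\eta Y)Z+\xi(Y)$. By \eqref{rest}, either $\eta=0$ or $P=(1+\eta Y)(Z-Y)$, which is (K3). The case $g=0$, $h\neq0$ is the reflected one, and the reflection of (K3) is (K5).

In all the cases that remain, including $g=h=0$, we have
\[
G=ia+ja_{-1}+\theta(y),\qquad i,j\in\{0,1\}.
\]
Put $s=i+j-1$ and note that $s(i-j)=0$. Since $a\Delta G\equiv(i-j)(aa_1-a^2)+a\Delta\theta$, condition \eqref{c1} gives
\begin{equation}\label{th}
0\equiv sa\Delta G+\theta'G\equiv a\bigl((i\theta'-s\theta)+(j\theta'+s\theta)_1\bigr)+\theta\theta'.
\end{equation}
Apply $\partial_0\partial_1$, use \eqref{test} and separate the variables. We find that
\[
i\theta''-(s+i)\theta'+s\theta\qquad\text{and}\qquad j\theta''+(s+j)\theta'+s\theta
\]
equal the same constant. For $i=j$ this gives $\theta'=0$. For $(i,j)=(1,0)$ it gives $\theta=k\phi+k_0$. Then \eqref{th} says $k\phi(1+k_0+k\phi)\equiv0$, so $k=0$ by \eqref{test}. The case $(0,1)$ follows by reflection.

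Hence $\theta$ is constant. The pairs $(1,0)$, $(0,0)$, $(0,1)$ and $(1,1)$ give (K1), (K2), (K4) and (K6) with $\kappa=0$.
\end{proof}

\begin{lemma}\label{L34}
Each of \textup{(K1)--(K6)} reduces the hierarchy.
\end{lemma}

\begin{proof}
Put $\beta=\varepsilon-1$. For (K1) and (K2) take $L=E+b$. Then $A_m=L^m$ and $D_mb=0$; in case (K2) this is because $D_m\phi=\beta^m\phi$.

For (K3) put $U=E-1-\kappa\phi$ and $L=U\Delta U^{-1}=\Delta+\kappa(\Delta\phi)+\cdots$. The operator
\[
A_mU-U\Delta^m=-(L^m)_-U
\]
has no negative powers and has degree at most $0$, so it is a function. Applying it to $1$ shows that it equals $-\kappa(A_m\phi)=D_mU$. Hence $D_mL=-[(L^m)_-,L]=[A_m,L]$.

For (K4) set $\kappa=0$, and for (K5) set $\beta=-1$. Put $z=(\phi-\kappa)/\phi_{-1}$ and $U=1-zE^{-1}$, so that $U\phi=\kappa$. Take
\[
L=U^{-1}(E+\beta)U=E+\beta-(\Delta z)+\cdots.
\]
The operator $(E+\beta)^mU-UA_m=U(L^m)_-$ is a multiple of $E^{-1}$. As $(1+\beta)\kappa=0$, its value on $\phi$ is $-UA_m\phi=(D_mU)\phi$. So it equals $D_mU$, and $D_mL=[L,(L^m)_-]=[A_m,L]$.

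For (K6) put $z=b-\beta$ and $J=E^{-1}-z_{-1}E^{-2}$, so that $J\phi=-\kappa\phi$. Take $L=\beta+J^{-1}=E+b+\cdots$. Both $D_mJ$ and $[A_m,J]=-[(L^m)_-,J]$ are multiples of $E^{-2}$. Differentiating $J\phi=-\kappa\phi$ shows that they agree on $\phi$. Hence they are equal, and $D_mL=[A_m,L]$.
\end{proof}

\section{Constraints of the D$\Delta$KP system with several eigenfunctions}\label{S4}

\subsection{Main result}

Now $\phi$ is a row of $N$ eigenfunctions and $\phi^*$ is a column of $N^*$ adjoint eigenfunctions. Holomorphy at the origin is the natural condition when these fields decay in $n$.

\begin{theorem}\label{T2}
A constraint $u\in\mathcal A$ is admissible if and only if it reduces the D$\Delta$KP hierarchy. This happens exactly in the following cases:
\begin{align*}
&\mathrm{(V1)}\quad u=(\phi_1-\phi)\kappa,\\
&\mathrm{(V2)}\quad u=\kappa^*(\phi^*_{-1}-\phi^*),\\
&\mathrm{(V3)}\quad u=\varepsilon+(p\phi_1+q\phi)K\,(I-pq\,\phi^*\phi K)^{-1}(p\phi^*_{-1}+q\phi^*).
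\end{align*}
Here $\kappa$ is a constant column, $\kappa^*$ is a constant row, $K$ is a constant $N\times N^*$ matrix, and $\varepsilon,p,q\in\mathbb C$.
\end{theorem}

\begin{remark}\rm
For $N=N^*=1$ and $K=1$, (V3) reads
\[
u=\varepsilon+\frac{(p\phi_1+q\phi)(p\phi^*_{-1}+q\phi^*)}{1-pq\,\phi\phi^*}.
\]
The choice $(p,q,\varepsilon)=(0,1,0)$ is the sdAKNS constraint of \cite{CDZ} and \cite[Theorem 3.1]{LZ}. The choice $(1,0,1)$ gives, with $\rho=\phi^*_{-1}$, the Ablowitz-Ladik flow
\[
\phi_x=(1+\phi\rho)\phi_1,\qquad \rho_x=-(1+\phi\rho)\rho_{-1}
\]
(compare \cite{Ve,Ad00}). The theorem also shows that a linear term can never be combined with a nonlinear one.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}

The substitution $\phi_j\leftrightarrow(\phi^*_{-j})^T$, together with $D_m\mapsto-D_m$, is a symmetry of the problem. On operators it acts as the adjoint followed by $n\mapsto-n$, which preserves degrees and reverses products. It preserves admissibility and reduction, and it interchanges (V1) and (V2).

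\begin{lemma}\label{L41}
Each of \textup{(V1)--(V3)} reduces the hierarchy.
\end{lemma}

\begin{proof}
Case (V1) is (K3) for the eigenfunction $\phi\kappa$, and (V2) follows by symmetry.

For (V3) put $\beta=\varepsilon-1$. We look for $L=E+\beta+Q\nabla^{-1}R$, with a row $Q$ and a column $R$. Let $A=A_m$. As in the continuous theory \cite{OS}, division with remainder gives
\begin{equation}\label{div}
R\circ A=(A^*R)+\nabla H,\qquad A\circ Q=(AQ)+\tilde H\nabla,
\end{equation}
where the column $H$ and the row $\tilde H$ consist of operators with only positive powers of $E$. Then
\[
[A,L]=(AQ)\nabla^{-1}R-Q\nabla^{-1}(A^*R)+\bigl([A,E]+\tilde HR-QH\bigr).
\]
The last bracket has only positive powers, while all other terms, including $[A,L]$, have degree at most $0$. Hence
\begin{equation}\label{key}
[A,E]=QH-\tilde HR,\qquad [A,L]=(AQ)\nabla^{-1}R-Q\nabla^{-1}(A^*R).
\end{equation}
For $p=0$ take $Q=q^2\phi K$ and $R=\phi^*$. Then \eqref{key} is the required equation.

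For $p\ne0$, replace $\phi$ by $p^2\phi K$ and put $k=-q/p$. Adjoin a generic invertible matrix $S$ with the shift rule $S_{-1}=S(I+k\phi^*\phi)^{-1}(I+\phi^*_{-1}\phi)$. Define $T,Q,R$ by
\begin{equation}\label{r1}
TS=I+k\phi^*\phi,\qquad QS=\phi_1-k\phi,\qquad TR=\phi^*_{-1}-k\phi^*.
\end{equation}
The shift rule says $TS_{-1}=I+\phi^*_{-1}\phi$, and it gives
\begin{equation}\label{r2}
\nabla S=-R\phi,\qquad \Delta T=\phi^*Q.
\end{equation}
Conversely, \eqref{r1} and \eqref{r2} imply the shift rule. They therefore express $QR_j$, $Q_jS$ and $TR_j$ through $\phi,\phi^*$ alone, with entries in $\mathcal A$ that vanish at the origin. In particular $L$ has coefficients in $\mathcal A$, and $\beta+QR$ is the function $b$ of (V3). This passage from $Q,R$ to $\phi,\phi^*$ is a lattice analogue of the gauge equivalence between the AKNS and Heisenberg systems \cite{ZT}.

Define the variations
\begin{gather*}
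\delta\phi=A\phi,\qquad \delta\phi^*=-A^*\phi^*,\qquad \delta Q=AQ,\qquad \delta R=-A^*R,\\
\delta S^{ij}=-H^i\phi^j,\qquad \delta T^{ji}=(\tilde H^i)^*\phi^{*j}.
\end{gather*}
We claim that they satisfy the linearizations of \eqref{r1} and \eqref{r2}. For \eqref{r2} this follows from the first identity in \eqref{div} and the adjoint of the second. Next, \eqref{div} and \eqref{key} give
\[
(E-k)A\phi=A(QS)-[A,E]\phi=(AQ)S+\tilde H(\nabla S+R\phi)-QH\phi=(\delta Q)S+Q\,\delta S.
\]
The adjoint identities give $(E^{-1}-k)\delta\phi^*=(\delta T)R+T\,\delta R$ in the same way.

The four relations just treated imply
\[
TS-k\phi^*\phi=TS_{-1}-\phi^*_{-1}\phi,\qquad \Delta(TS_{-1}-\phi^*_{-1}\phi)=0.
\]
So $\delta(TS-k\phi^*\phi)$ is shift invariant. The coefficients of $H$ are linear in the shifts of $R$, and those of $\tilde H$ are linear in the shifts of $Q$. Hence this matrix has entries in $\mathcal A$ that vanish at the origin, and so it is zero. This proves the claim.

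Since \eqref{r1} and \eqref{r2} determine $QR_j$ in terms of $\phi,\phi^*$, we obtain $\delta(QR_j)=D_m(QR_j)$. By \eqref{key}, $D_mL=\delta L=[A,L]$.
\end{proof}

We turn to completeness. Let the constraint be admissible, and let $\beta$ and $\gamma$ be the values of $b$ and $c$ at the origin. Put $B=b-\beta$ and $\bar D=D_2-2\beta D$. Then
\begin{equation}\label{flows}
D\phi=(E+\beta+B)\phi,\qquad \bar D\phi=\bigl(E^2+(B+B_1)E+B^2+c+c_1-\beta^2\bigr)\phi,
\end{equation}
and $\phi^*$ evolves by minus the adjoint operators. Equation \eqref{bt} implies
\begin{equation}\label{BB}
\Delta\bar DB=(E+1)D^2B+\Delta D(B^2).
\end{equation}

Let $B^{r,s}$ be the Taylor component of $B$ of degree $r$ in $\phi$ and degree $s$ in $\phi^*$. Substitute $r$ direct modes and $s$ adjoint modes,
\[
\phi_j=\sum_{i=1}^re^{(i)}\lambda_i^j,\qquad \phi^*_j=\sum_{i=1}^se^{*(i)}\mu_i^{-j},
\]
and keep the part that is linear in each amplitude vector. (Subscripts on frequencies are labels.) The result is the \emph{symbol} of $B^{r,s}$. It is a Laurent polynomial in the frequencies, and it determines $B^{r,s}$. On symbols, $E$ and the linear parts of $D$ and $\bar D$ act as multiplication by
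\[
\zeta=\frac{\prod\lambda_i}{\prod\mu_i},\qquad \omega=\sum\lambda_i-\sum\mu_i+(r-s)\beta,\qquad \Omega=\sum\lambda_i^2-\sum\mu_i^2+(r-s)(2\gamma-\beta^2).
\]
So the $(r,s)$ component of \eqref{BB} expresses the symbol of $B^{r,s}$, multiplied by
\[
\mathcal D=(\zeta-1)\Omega-(\zeta+1)\omega^2,
\]
through components of lower total degree.

\begin{lemma}\label{L42}
An admissible constraint is determined by $\beta$, $\gamma$, its linear part and $B^{1,1}$. The linear part of $B$ is $(\phi_1-\phi)\kappa+\kappa^*(\phi^*_{-1}-\phi^*)$ for some $\kappa,\kappa^*$. If it is nonzero, then $\beta=-1$ and $\gamma=0$.
\end{lemma}

\begin{proof}
Let $r+s\ge2$ and $(r,s)\ne(1,1)$. On the torus $\zeta=1$, the functions $1,\lambda_i,\mu_i$ are distinct characters and hence linearly independent. So $\mathcal D=-2\omega^2$ does not vanish identically there. The first statement follows by induction on $r+s$, because $\Delta c=DB$ determines $c-\gamma$ degree by degree.

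Setting all fields except one eigenfunction to zero gives an admissible one-eigenfunction constraint that is holomorphic at the origin. By Theorem \ref{T1} it is (K1) or (K3). This gives the form of $B^{1,0}$, and $\beta=-1$ if $\kappa\ne0$. In that case $\mathcal D=2\gamma(\lambda_1-1)$ must vanish for $(r,s)=(1,0)$, so $\gamma=0$. The part $B^{0,1}$ is handled by symmetry.
\end{proof}

We need three further components of \eqref{BB}, all quadratic in $B$, and one rule covers them. Call a \emph{block} the symbol of $B^{1,1}$, $B^{1,0}$ or $B^{0,1}$ on given modes. Attach to it its pair of frequencies $(\lambda',\mu')$, setting a missing frequency equal to $1$. By Lemma \ref{L42}, $E$ and the linear parts of $D$ and $\bar D$ act on every nonzero block as $\lambda'/\mu'$, $\lambda'-\mu'$ and $\lambda'^2-\mu'^2$. Thus a block $\Pi$ contributes $\mu'\Pi$ to $c$. This accounts for the whole corresponding component of $c$ for linear blocks, and also for $B^{1,1}$ when $\kappa^*=0$.

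Choose the frequencies so that, for some $\lambda\neq\mu$,
\begin{equation}\label{res}
\zeta=\lambda/\mu,\qquad\omega=\lambda-\mu,\qquad\Omega=\lambda^2-\mu^2.
\end{equation}
Then $\mathcal D=0$. Write \eqref{BB} as $\bar DB-\vartheta D^2B-D(B^2)=0$, where $\vartheta=(\zeta+1)/(\zeta-1)$, so that $\vartheta\omega=\lambda+\mu$. Split the modes into two blocks $\Pi'$ and $\Pi''$, with pairs $(\lambda',\mu')$ and $(\lambda'',\mu'')$. Note that $\lambda'+\lambda''-\mu'-\mu''=\lambda-\mu$. The blocks interact in three ways.

\begin{itemize}
\item[(a)] The flows \eqref{flows} insert $\Pi'$ at the direct mode of $\Pi''$, whose frequency becomes $\lambda''\lambda'/\mu'=\zeta\mu''$. The term $\bar DB$ gives the factor $(1+\lambda'/\mu')(\lambda''+\mu')$, and $D^2B$ gives $\omega+(\zeta-1)\mu''$. The total contribution is
\[
2(\mu'-\mu)\,\Pi'(\lambda',\mu')\,\Pi''(\zeta\mu'',\mu'').
\]
\item[(b)] The flows insert $\Pi'$ at the adjoint mode of $\Pi''$, whose frequency becomes $\lambda''/\zeta$. The two factors are now $-(1+\mu'/\lambda')(\mu''+\lambda')$ and $-(\omega+\lambda''-\lambda''/\zeta)$. The total contribution is
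\[
2(\lambda-\lambda')\,\Pi'(\lambda',\mu')\,\Pi''(\lambda'',\lambda''/\zeta).
\]
\item[(c)] The term $-D(B^2)$ contributes $-2(\lambda-\mu)\,\Pi'(\lambda',\mu')\,\Pi''(\lambda'',\mu'')$.
\end{itemize}
Contributions (a) and (b) are counted for both orders of the blocks, whenever the mode in question is present.

\begin{lemma}\label{L43}
At least one of $\kappa,\kappa^*$ is zero. The matrix symbol of $B^{1,1}$ has the form $(p\lambda+q)(p\mu+q)K$, and it vanishes if $B$ has a nonzero linear part.
\end{lemma}

\begin{proof}
\emph{Component $(1,1)$.} Condition \eqref{res} holds with the two given frequencies. The blocks are linear, with pairs $(\lambda,1)$ and $(1,\mu)$. Contributions (a) and (b) vanish, so (c) gives $\kappa\kappa^*=0$ as an $N\times N^*$ matrix. By symmetry we may assume $\kappa^*=0$.

Bidegrees add in the nonlinear terms of \eqref{BB} and of $\Delta c=DB$. The induction of Lemma \ref{L42} therefore shows that $B^{r,s}=0$ for $r<s$. So the bidegree $(2,2)$ arises from lower ones only as $(1,1)+(1,1)$, and $(2,1)$ arises only as $(1,1)+(1,0)$.

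\emph{Component $(2,2)$.} Take direct frequencies $\lambda,\nu$ and adjoint frequencies $\nu,\mu$. Then \eqref{res} holds. For the splitting into $(\lambda,\mu)$ and $(\nu,\nu)$ the contributions cancel, since $(\nu-\mu)+(\lambda-\nu)-(\lambda-\mu)=0$. The splitting into $(\lambda,\nu)$ and $(\nu,\mu)$ gives
\begin{equation}\label{FE}
(\nu-\mu)f(\lambda,\nu)g(\lambda,\mu)+(\lambda-\nu)f(\lambda,\mu)g(\nu,\mu)=(\lambda-\mu)f(\lambda,\nu)g(\nu,\mu).
\end{equation}
The amplitude vectors are arbitrary, so this holds for any two entries $f,g$ of the matrix symbol.

For $g=f\ne0$, equation \eqref{FE} says that $\sigma=(\lambda-\mu)/f$ satisfies $\sigma(\lambda,\nu)+\sigma(\nu,\mu)=\sigma(\lambda,\mu)$. Hence $\sigma=h(\lambda)-h(\mu)$ for a nonconstant rational function $h=\xi/\eta$, with $\xi,\eta$ coprime polynomials. Thus
\[
f=\frac{\eta(\lambda)\eta(\mu)}{\mathcal B},\qquad \mathcal B=\frac{\xi(\lambda)\eta(\mu)-\xi(\mu)\eta(\lambda)}{\lambda-\mu}.
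\]
As $f$ is a Laurent polynomial, each irreducible factor of the symmetric polynomial $\mathcal B$ involves only one variable. A factor $\lambda-\lambda_0$ would give $\xi(\lambda_0)\eta=\eta(\lambda_0)\xi$, which is impossible. So $\mathcal B$ is constant. Then $h$ is injective, and $\deg\eta\le1$.

Now let $f$ and $g$ be nonzero multiples of $\eta(\lambda)\eta(\mu)$ and $\tilde\eta(\lambda)\tilde\eta(\mu)$. Equation \eqref{FE} becomes
\[
(\nu-\mu)\eta(\nu)\tilde\eta(\lambda)+(\lambda-\nu)\eta(\mu)\tilde\eta(\nu)=(\lambda-\mu)\eta(\nu)\tilde\eta(\nu).
\]
The coefficient of $\lambda\mu$ gives $\eta'\tilde\eta=\eta\tilde\eta'$. So $\eta$ and $\tilde\eta$ are proportional, and the symbol has the stated form.

\emph{Component $(2,1)$.} Let $\kappa\ne0$. Take direct frequencies $\lambda,1$ and adjoint frequency $\mu$. Again \eqref{res} holds. The splitting into $(\lambda,\mu)$ and the linear block $(1,1)$ contributes nothing, because this linear block vanishes and inserting the other block has weight zero. The splitting into the linear block $(\lambda,1)$ and $(1,\mu)$ gives
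\[
(1-\mu)g(\lambda,\mu)=(\lambda-\mu)g(1,\mu)
\]
for every entry $g$. Letting $\lambda\to\mu$ gives $(p\mu+q)^2K=0$, so $B^{1,1}=0$.
\end{proof}

By Lemmas \ref{L42} and \ref{L43}, an admissible constraint has the same $\beta$, linear part and $B^{1,1}$ as one of (V1)--(V3). The latter is admissible by Lemma \ref{L41}.

The constants $\gamma$ can be matched as well. They are both zero if there is a linear part. For (V3), changing $c$ by a constant adds to $D_2$ a multiple of the derivation $\phi\mapsto\phi$, $\phi^*\mapsto-\phi^*$, which commutes with $D$. So every $\gamma$ is allowed. By Lemma \ref{L42} the two constraints coincide, and Theorem \ref{T2} is proved.

\section{Constraints of the D$\Delta$mKP system}\label{S5}

\subsection{Main result}

\begin{theorem}\label{T3}
A constraint $0\neq v\in\mathcal F$ is admissible if and only if it reduces the D$\Delta$mKP hierarchy. This happens exactly in the following cases:
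\begin{align*}
&\mathrm{(M1)}\ \ v=\frac{h(\psi)}{\psi_1-\psi}, &&\mathrm{(M2)}\ \ v=\frac{\ell(\psi)}{\tilde\ell(\psi_1)},\\
&\mathrm{(M3)}\ \ v=\frac{\ell(\psi)(\psi-\psi_{-1})}{\tilde\ell(\psi_{-1})(\psi_1-\psi)}, &&\mathrm{(M4)}\ \ v=\frac{\psi-\psi_{-1}}{d(\psi_{-1},\psi_1)}.
\end{align*}
Here $h,\ell,\tilde\ell,d$ are nonzero polynomials, $\deg h\le2$, $\deg\ell\le1$, $\deg\tilde\ell\le1$, and $d$ has degree at most $1$ in each argument.
\end{theorem}

The constraint $v=\psi$ of \cite[Theorem 6.2]{LZ} is (M2) with $\ell(\psi)=\psi$ and $\tilde\ell=1$. The family (M4) contains the Schwarzian Volterra lattice $\psi_x=(\psi_1-\psi)(\psi-\psi_{-1})/(\psi_1-\psi_{-1})$.

\subsection{Proof of Theorem \ref{T3}}

In this section partial derivatives refer to $\psi$. Put $\sigma=\Delta\psi$ and $R=D\psi=v\sigma$. Admissibility reads
\begin{align}
\Delta w&=D\ln v=\frac{DR}{R}-\frac{\Delta R}{\sigma},\label{m1}\\
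R'[wR]-D(wR)&=\tfrac12\sum_{i,j}(\partial_i\partial_jR)R_iR_j.\label{m2}
\end{align}
The reflection $\iota:\psi_j\mapsto\psi_{-j}$ takes an admissible $R$ to an admissible $\tilde R=\iota R$. Indeed, $\tilde D=\iota D\iota$ and $\tilde D_2=-\iota D_2\iota$ have the required form with $\tilde w=-\iota w-\tilde D\ln\tilde R$, and applying $E\iota$ to \eqref{m1} shows that $\tilde w$ satisfies \eqref{m1}.

Write $(W,X,Y,Z)=(\psi_{-2},\psi_{-1},\psi,\psi_1)$ and $s=Y-X$.

\begin{lemma}\label{L51}
An admissible $R$ has the form $s\sigma/d(X,Y,Z)$, where $d$ is affine in $X$ and affine in $Z$. If $R_Z\ne0$, put $e(X,Y)=d(X,Y,Y)$ and $J(Y)=d_Xd_Z-d\,d_{XZ}$. Then $e\neq0$ and
\begin{equation}\label{m4}
\frac{e_Y}{e}-\frac{d_Y}{d}=\Bigl(\frac{d_Z}{d}\Bigr)_{-1}-\frac{(X-W)J}{e\,d_{-1}}.
\end{equation}
In particular $\partial_Y\partial_Z\ln d=0$ in that case.
\end{lemma}

\begin{proof}
Suppose that the highest site in $R$ is $q\ge2$, and put $g=\partial_qR$. By \eqref{m1}, the highest site in $w$ is $2q-1$, and $\partial_{2q-1}w=g_{-1}g_{q-1}/R_{-1}$. The right side of \eqref{m2} does not involve the site $3q-1$. Applying $\partial_{3q-1}$ gives
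\[
g_{q-1}g_{2q-1}\Bigl(\frac{gR_q}{R_{q-1}}-\frac{g_{-1}R}{R_{-1}}\Bigr)=0.
\]
So $gR_q/R$ is shift invariant. This is impossible, since $R_q$ depends on $\psi_{2q}$ while $g/R$ does not. By reflection, $R=R(X,Y,Z)$.

Let $f=R_Z\ne0$ and $k=\partial_Z\ln v$. Applying $\partial_2$ to \eqref{m1} gives $(\partial_1w)_1=kf_1$. The left side of \eqref{m2} equals $fR_1\Delta w+R_XR_{-1}(w_{-1}-w)-R\,Dw$. Applying $\partial_2$ and dividing by $ff_1$ gives
\begin{equation}\label{m3}
D\ln(f/v)=kR_1-k_{-1}R.
\end{equation}
Applying $\partial_2$ once more gives $\partial_Z\ln(f/v)=k$. So $f/v^2=-\sigma^2\partial_Z(1/R)$ is independent of $Z$. Hence $\sigma/R$ is affine in $Z$, as it also is when $f=0$. By reflection $s/R$ is affine in $X$. This gives the form of $R$.

Now $v=s/d$, $k=-d_Z/d$, $f/v=e/d$ and $e_X/e-d_X/d=\sigma J/(ed)$. Substituting in \eqref{m3} and dividing by $R$ gives \eqref{m4}. The only term of \eqref{m4} that can involve $Z$ is $d_Y/d$.
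\end{proof}

\begin{lemma}\label{L52}
Every admissible constraint is one of \textup{(M1)--(M4)}.
\end{lemma}

\begin{proof}
Suppose $R_X\ne0$ and $R_Z\ne0$. By Lemma \ref{L51} and its reflection, $d=d^0(X,Z)/\rho(Y)$, with $d^0$ affine in each argument. Let $J^0=d^0_Xd^0_Z-d^0d^0_{XZ}$, which is a constant. We have
\[
\frac{d^0_Z}{d^0}(X,Y)-\frac{d^0_Z}{d^0}(W,Y)=-\frac{(X-W)J^0}{d^0(X,Y)\,d^0(W,Y)}.
\]
So \eqref{m4} reduces to $J^0(\rho(X)-\rho(Y))=0$. If $J^0\ne0$, then $\rho$ is constant.

If $J^0=0$, then $d^0=\ell(X)\tilde\ell(Z)$ with affine factors. Put $\theta=(\ln(\rho/(\ell\tilde\ell)))'$, evaluated at $Y$. By \eqref{m1},
\[
0\equiv D\ln v\equiv R\Bigl(\frac1s-\frac1\sigma+\theta\Bigr)=\frac{\rho(Y)(\sigma-s+\theta s\sigma)}{\ell(X)\tilde\ell(Z)}.
\]
Applying $\partial_X\partial_Z$ to the last expression gives $-\rho'(Y)\ell(Y)\tilde\ell(Y)/(\ell(X)\tilde\ell(Z))^2$. By \eqref{test}, $\rho$ is again constant. In both cases we obtain (M4).

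Suppose $R_X=0$ and $R_Z\ne0$. By Lemma \ref{L51}, $v=\rho(Y)/\tilde\ell(Z)$ with $\tilde\ell$ affine. Then
\[
0\equiv D\ln v\equiv\frac{(\rho'\tilde\ell-\rho\tilde\ell')(Y)\,\sigma}{\tilde\ell(Y)\tilde\ell(Z)}.
\]
Applying $\partial_Y\partial_Z$ gives $\rho''=0$, which is (M2). The reflected case is (M3).

Finally suppose $R=h(Y)$. By \eqref{m1} and \eqref{test}, $\partial_Y\partial_Z$ annihilates $(h(Z)-h(Y))/(Z-Y)$. At $Z=Y$ this says $h'''=0$, which is (M1).
\end{proof}

\begin{lemma}\label{L53}
Each of \textup{(M1)--(M4)} reduces the hierarchy.
\end{lemma}

\begin{proof}
Let $V$ be the span of $1$ and $\psi$ over $\mathbb C$, and write $\hat A=\hat A_m$. We use three facts.
\begin{itemize}
\item $D_m\chi=\hat A\chi$ for $\chi\in V$. So if $\chi$ and $T\chi$ lie in $V$, then $D_mT-[\hat A,T]$ annihilates $\chi$.
\item $\deg(M^m-\hat A)\le0$. So $\deg[\hat A,T]\le\deg T$ when $T$ commutes with $M$.
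\item An operator $\xi E^j+\eta E^{j+1}$ that annihilates $V$ is zero.
\end{itemize}

For (M1) take $M=v\Delta-\frac12h''\psi$. It maps $V$ into $V$. The operator $D_mM-[\hat A,M]$ contains only $E$ and $E^0$ and annihilates $V$, so it vanishes.

For (M2) take $M=vE$. Then $\hat A=M^m-M^m(1)$, so $D_mM-[\hat A,M]$ is a multiple of $E$. It annihilates $\tilde\ell(\psi)$, because $M\tilde\ell(\psi)=\ell(\psi)$. Hence it vanishes.

For (M4) write $d(X,Z)=\ell(Z)-X\tilde\ell(Z)$, where now $\ell$ or $\tilde\ell$ may be zero. Let $T=\xi E^{-1}+\eta E^{-2}$ be defined by $T(1)=\tilde\ell(\psi)$ and $T\psi=\ell(\psi)$. Solving gives $\xi=1/v_{-1}$, so $M=T^{-1}$ has leading term $vE$. The operator $D_mT-[\hat A,T]$ contains only $E^{-1}$ and $E^{-2}$ and annihilates $V$, so it vanishes.

For (M3) put $\mathcal Q=\Delta\circ\tilde\ell(\psi)^{-1}$ and $\varpi=\sigma/(\tilde\ell(\psi)\tilde\ell(\psi_1))$. Then $\mathcal Q$ maps $V$ onto $\mathbb C\varpi$. Let $\mathcal P=\xi E^2+\eta E$ be defined by $\mathcal P(1)=-\ell'\varpi$ and $\mathcal P\psi=\ell(0)\varpi$. Then $\xi=\varpi\,\ell(\psi_1)/\sigma_1$, so $M=\mathcal Q^{-1}\mathcal P$ has leading term $vE$.

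The operator $D_m\mathcal Q+\mathcal Q\hat A$ annihilates $\tilde\ell(\psi)$. It therefore equals $\mathcal H\mathcal Q$ for a polynomial $\mathcal H$ in $E$, and applying this identity to $V$ gives $D_m\varpi=\mathcal H\varpi$. Moreover,
\[
\mathcal H\mathcal P-\mathcal P\hat A=(D_m\mathcal Q)M+\mathcal Q[\hat A,M].
\]
The left side has only positive powers of $E$, and the right side has degree at most $2$. So $D_m\mathcal P-\mathcal H\mathcal P+\mathcal P\hat A$ contains only $E^2$ and $E$. It annihilates $V$, since $\mathcal PV\subset\mathbb C\varpi$ and $D_m\varpi=\mathcal H\varpi$. Hence it vanishes. Substituting $\mathcal P=\mathcal QM$ gives $D_mM=[\hat A,M]$.
\end{proof}

Lemmas \ref{L52} and \ref{L53}, together with Proposition \ref{P}, prove Theorem \ref{T3}.

\section{Conclusions}\label{S6}

We have determined all admissible constraints in three classes that contain the constraints of \cite{LZ}. No bound on the number of sites was assumed, yet every admissible constraint involves at most three neighbouring sites. In each class the second flow decides consistency with the whole hierarchy, and the reduced Lax operator is given explicitly.

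In particular, $u=\kappa\Delta\phi$ is the only nonconstant polynomial constraint of the D$\Delta$KP system with one eigenfunction. With several eigenfunctions and adjoint eigenfunctions, the only constraints holomorphic at zero are the two of Burgers type and the family (V3). The latter has the sdAKNS and Ablowitz-Ladik constraints as its bilinear members.

We have not classified constraints with several eigenfunctions that are singular at the origin, nor D$\Delta$mKP constraints with several eigenfunctions. Constraints that depend explicitly on $n$ or the times, or whose second flow is nonlocal, are also outside our setting.

\begin{thebibliography}{99}
\small
\bibitem{Ad00} V.E. Adler, On the relation between multifield and multidimensional integrable equations, arXiv:nlin/0011039.
\bibitem{Ad14} V.E. Adler, Necessary integrability conditions for evolutionary lattice equations, arXiv:1406.1522.
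\bibitem{BCRR} A. Brini, G. Carlet, S. Romano, P. Rossi, Rational reductions of the 2D-Toda hierarchy and mirror symmetry, J. Eur. Math. Soc. 19 (2017) 835.
\bibitem{CDZ} K. Chen, X. Deng, D.J. Zhang, Symmetry constraint of the differential-difference KP hierarchy and a second discretization of the ZS-AKNS system, J. Nonlinear Math. Phys. 24, Suppl. 1 (2017) 18.
\bibitem{CZZ} K. Chen, C. Zhang, D.J. Zhang, Squared eigenfunction symmetry of the D$\Delta$mKP hierarchy and its constraint, Stud. Appl. Math. 147 (2021) 752; arXiv:1904.08108.
\bibitem{CL91} Y. Cheng, Y.S. Li, The constraint of the Kadomtsev-Petviashvili equation and its special solutions, Phys. Lett. A 157 (1991) 22.
\bibitem{CL92} Y. Cheng, Y.S. Li, Constraints of the 2+1 dimensional integrable soliton systems, J. Phys. A 25 (1992) 419.
\bibitem{DJM} E. Date, M. Jimbo, T. Miwa, Method for generating discrete soliton equations II, J. Phys. Soc. Japan 51 (1982) 4125.
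\bibitem{FHTZ} W. Fu, L. Huang, K.M. Tamizhmani, D.J. Zhang, Integrability properties of the differential-difference Kadomtsev-Petviashvili hierarchy and continuum limits, Nonlinearity 26 (2013) 3197.
\bibitem{KSS} B. Konopelchenko, J. Sidorenko, W. Strampp, (1+1)-dimensional integrable systems as symmetry constraints of (2+1)-dimensional systems, Phys. Lett. A 157 (1991) 17.
\bibitem{Kr} I.M. Krichever, General rational reductions of the KP hierarchy and their symmetries, Funct. Anal. Appl. 29 (1995) 75.
\bibitem{LZ} J. Liu, D.J. Zhang, Constraints of the D$\Delta$KP hierarchy to the semi-discrete AKNS and Burgers hierarchies, arXiv:2603.08301.
\bibitem{LZZ} J. Liu, D.J. Zhang, X. Zhao, Symmetries of the D$\Delta$mKP hierarchy and their continuum limits, Stud. Appl. Math. (2024); arXiv:2304.14691.
\bibitem{MNW} A.V. Mikhailov, V.S. Novikov, J.P. Wang, Perturbative symmetry approach for differential-difference equations, arXiv:2108.11837.
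\bibitem{OS} W. Oevel, W. Strampp, Constrained KP hierarchy and bi-Hamiltonian structures, Commun. Math. Phys. 157 (1993) 51.
\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410.
\bibitem{Sv} A.K. Svinin, Reductions of integrable lattices, arXiv:0804.4712.
\bibitem{Ve} V.E. Vekslerchik, The 2D Toda lattice and the Ablowitz-Ladik hierarchy, Inverse Problems 11 (1995) 463.
\bibitem{WH} R. Willox, M. Hattori, Discretisations of constrained KP hierarchies, arXiv:1406.5828.
\bibitem{Ya} R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A 39 (2006) R541.
\bibitem{ZT} V.E. Zakharov, L.A. Takhtajan, Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys. 38 (1979) 17.
\end{thebibliography}

\end{document}
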